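\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\title[Outer automorphisms of simple amenable groups]{Outer automorphism groups of finitely generated simple amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Obraztsov showed that every countable group is the outer automorphism group of a finitely generated simple group, and Bruce and Takeishi recently found such examples among topological full groups of purely infinite groupoids. We prove that the simple group can always be chosen amenable. In particular, there are infinite finitely generated simple amenable groups all of whose automorphisms are inner. The proof rests on a Rips construction with amenable kernel: every countable group is the quotient of an LEF group by a finitely generated amenable normal subgroup.
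\end{abstract}

\maketitle

\section{Introduction}

Groups carry the discrete topology throughout. We write $\Out(S)$ for the outer automorphism group of a group $S$, and we allow the identity to count as an \textit{involution}.

Which groups occur as $\Out(S)$ when $S$ ranges over a given class? Without restrictions on $S$ all groups occur \cite{Matumoto}, and this remains true if $S$ has to be simple \cite{DGG}. If $S$ is finitely generated, then $\Out(S)$ is countable. Obraztsov \cite{Obr} proved that this is the only constraint, even for simple $S$; see also \cite{BW, Min}. These examples come from small cancellation theory, and those in \cite{Min} can be taken to have property (T).

Much less is known for amenable groups. The first infinite finitely generated simple amenable groups were found by Juschenko and Monod \cite{JM}, building on work of Matui \cite{Matui}. They are commutator subgroups of topological full groups of minimal subshifts, and the index map forces their outer automorphism groups to contain $\Z$. Later examples include groups of intermediate growth \cite{Nek18}, groups containing a given finitely generated residually finite amenable group \cite{KS}, and a finitely presented group \cite{OAI}.

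Very recently, Bruce and Takeishi \cite[Theorem A]{BT} realized every countable group as the outer automorphism group of a finitely generated simple topological full group. Their groupoids are purely infinite and their groups contain Thompson's group $V$, so the amenable case is left open. We settle it here.

\begin{thm}\label{thm: main}
For every countable group $Q$, there is an infinite, finitely generated, simple, amenable group $S$ with $\Out(S)\cong Q$. One may take $S$ to be the topological full group of a minimal expansive action on the Cantor set. For each $Q$, there are continuum many pairwise non-isomorphic such groups.
\end{thm}

We are not aware of an earlier example even when $Q$ is trivial.

The difficulty is that amenability leaves little room to encode $Q$. The groupoids in \cite{BT} contain full shifts, which already make the full group non-amenable. We obtain amenability from the criterion of Juschenko, Nekrashevych and de la Salle \cite{JNS}, applied to an action on a product of finite sets. The automorphisms of our groups then act, up to inner ones, on each of these finite sets. By itself this produces only groups that are locally embeddable into finite groups (LEF, see \S\ref{subsection: LEF}). The following result lets us pass from LEF groups to all countable groups.

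\begin{thm}\label{thm: Rips}
For every countable group $Q$, there is a short exact sequence
\[1\to H\to \Gamma\to Q\to 1\]
in which $\Gamma$ is a countable LEF group and $H$ is an amenable group generated by finitely many involutions.
\end{thm}

In the construction of Rips \cite{Rips}, and in its residually finite version due to Wise \cite{Wise}, the kernel is finitely generated but contains non-abelian free subgroups. We need finite generation and amenability together, since $H$ will be adjoined to the acting group in order to make it inner.

Theorem \ref{thm: Rips} is proved in two stages. Let $F$ be a free group and let $N$ be a normal subgroup. Using right-angled Coxeter groups, we first find finite $F$-sets on which every finitely generated subgroup of $N$ has uniformly bounded orbits. We then place the image of $N$ inside a finitely generated amenable group normalized by $F$. For this we cut the elements of $N$ into involutions, and cut again after each conjugation by a generator. Long conjugates then occur only with very sparse supports, and so they cannot destroy amenability.

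Section \ref{section: prelim} states the known results that we use. Theorem \ref{thm: Rips} is proved in Section \ref{section: Rips}. In Section \ref{section: construction} we attach a finitely generated simple amenable group $S$ to a pair $(\Gamma,H)$. In Section \ref{section: rigidity} we show that $\Out(S)\cong\Gamma/H$ and deduce Theorem \ref{thm: main}. Two questions close the paper in Section \ref{section: questions}.

\section{Preliminaries}\label{section: prelim}

\subsection{LEF groups}\label{subsection: LEF}

A countable group $\Gamma$ is \textit{LEF} \cite{VG} if there are finite groups $\Gamma_j$ and maps $\sigma_j:\Gamma\to\Gamma_j$ with the following property. Given $\gamma,\gamma'\in\Gamma$, for all large $j$ we have $\sigma_j(\gamma\gamma')=\sigma_j(\gamma)\sigma_j(\gamma')$, and also $\sigma_j(\gamma)\neq1$ if $\gamma\neq 1$. Equivalently, $\Gamma$ embeds into an algebraic ultraproduct of finite groups.

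\subsection{Right-angled Coxeter groups}

A finite simple graph with vertex set $R$ defines a \textit{right-angled Coxeter group} $W$. It is generated by $R$, subject to $r^2=1$ for $r\in R$ and $rr'=r'r$ for each edge $\{r,r'\}$. Two distinct generators commute only if they are joined by an edge. Since $W$ is finitely generated and linear, it is residually finite.

\subsection{Germs and topological full groups}

Let $K$ be a group of homeomorphisms of a Cantor set $X$, and let $\cG$ be its groupoid of germs, which need not be Hausdorff. The germs at $x$ that fix $x$ form the \textit{isotropy group} $\cG_x$. The \textit{topological full group} $[[K]]$ consists of all homeomorphisms of $X$ whose germs lie in $\cG$. The action is \textit{expansive} if the translates of some finite clopen partition separate points.

The \textit{alternating full group} $\mathsf A(\cG)$ is the normal subgroup of $[[K]]$ generated by the elements of order three that cyclically permute three disjoint clopen sets and fix all other points.

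\begin{thm}[{\cite[Theorems 1.1 and 1.2, \S5]{Nek19}}]\label{thm: Nek}
If $\cG$ is the groupoid of germs of a minimal expansive action of a finitely generated group on a Cantor set, then $\mathsf A(\cG)$ is simple and finitely generated.
\end{thm}

A group $S$ of homeomorphisms of $X$ is \textit{locally minimal} if $X$ has a basis of open sets $U$ such that the elements of $S$ supported in $U$ act minimally on $U$.

\begin{thm}[Rubin \cite{Rubin}, see {\cite[\S3.3]{Nek19}}]\label{thm: Rubin}
Every isomorphism between locally minimal groups of homeomorphisms of Cantor sets is conjugation by a homeomorphism.
\end{thm}

A homeomorphism commuting with such a group $S$ preserves the closure of each $U$, so it is trivial. Thus $\Out(S)\cong\mathcal N(S)/S$, where $\mathcal N(S)$ is the normalizer of $S$ in the homeomorphism group of $X$.

\subsection{A criterion for amenability}

\begin{thm}[{\cite[Theorem 3.1]{JNS}}]\label{thm: JNS}
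Let $S$ and $K$ be groups of homeomorphisms of $X$, with $S$ finitely generated. Call $x$ singular for $g\in S$ if the germ of $g$ at $x$ is not a germ of $K$. Suppose that
\begin{enumerate}
\item $[[K]]$ is amenable;
\item every $g\in S$ has finitely many singular points;
\item the Schreier graph of $S$ on the orbit of each singular point is recurrent;
\item all isotropy groups of the groupoid of germs of $S$ are amenable.
\end{enumerate}
Then $S$ is amenable.
\end{thm}

For (3) we use the Nash-Williams criterion, see \cite[\S2.2]{JNS}. It implies that a connected graph of bounded degree is recurrent if it is an increasing union of finite sets whose boundaries have bounded size.

\section{A Rips construction with amenable kernel}\label{section: Rips}

In this section, $F$ is a free group of finite rank, $N$ is a normal subgroup of infinite index, and $G=F/N$. The first stage in the proof of Theorem \ref{thm: Rips} is the following.

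\begin{proposition}\label{prop: bounded orbits}
There are finite transitive $F$-sets $\Omega_1,\Omega_2,\ldots$ such that
\begin{enumerate}
\item every $g\in F\setminus N$ acts non-trivially on $\Omega_j$ for all large $j$;
\item for every finitely generated subgroup of $N$, the sizes of its orbits in $\Omega_j$ are bounded independently of $j$.
\end{enumerate}
\end{proposition}

We need some terminology. Let a right-angled Coxeter group $W$ with generating set $R$ act on a set $V$ from the right. For $r\in R$, let $W_r$ be generated by the elements of $R$ that commute with $r$, including $r$. An \textit{edge} is a pair $(x,r)$ with $xr\neq x$, and it joins $x$ to $xr$. Paths and components always refer to these edges, and each path spells an element of $W$.

The \textit{wall} of an edge $(x,r)$ is the connected set $xW_r$, labelled by $r$. We will use the following observation several times.
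\begin{equation}\label{eq: squares}
\parbox{0.8\textwidth}{If $r,r'\in R$ commute, then $(x,r)$ is an edge if and only if $(xr',r)$ is an edge, and in that case they have the same wall.}
\end{equation}
We add finite subsets of $G$ as elements of $\mathbb F_2[G]$.

\begin{definition}
A \textit{wall system} consists of $W,R,V$ as above, a base point $o\in V$, a free left action of $G$ on $V$ that has finitely many orbits and commutes with $W$, and a $G$-equivariant map $\delta$ from $V$ to the subsets of $G$ of finite odd size. We require that
\begin{itemize}
\item every wall is finite and every point lies in a wall;
\item for a wall $h$ with label $r$, the set $\partial h:=\delta(x)+\delta(xr)$ is non-empty and does not depend on $x\in h$.
\end{itemize}
\end{definition}

The elements of $W$ spelled by paths from $o$ to points of $Go$ form a subgroup $\Pi$, and the formula $ow=\pi(w)o$ defines a homomorphism $\pi:\Pi\to G$.

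\begin{lem}\label{lem: induction step}
Consider a wall system and a finitely generated subgroup $L\leq\ker\pi$. There are a wall system, with associated homomorphism $\pi_1:\Pi_1\to G$, a finite index subgroup $\Pi'\leq\Pi$, and a homomorphism $\rho:\Pi'\to\Pi_1$ such that $\pi_1\rho=\pi|_{\Pi'}$ and $\rho(wLw^{-1}\cap\Pi')$ is finite for every $w\in\Pi$.
\end{lem}

Step 1 of the proof is the reflection trick behind the separability theorems of Scott \cite{Scott} and Haglund \cite{Haglund}. Step 2 is in the spirit of Osajda's thickening \cite{Osajda}.

\begin{proof}
There are finitely many $G$-orbits of walls. Choose a finite set $B\subset V$ that contains $o$, a translate of every wall, and closed paths at $o$ spelling a set of generators of $L$. Call two walls \textit{close} if some translate $gB$ meets both. For a wall $h$, let $I(h)\subset G$ be the union of the sets $\delta(x)$, where $x$ ranges over the points of all walls close to $h$. This set is finite, and $I(gh)=gI(h)$.

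For $v\subset G$ of finite odd size, only finitely many walls $h$ satisfy $v\subset I(h)$. Let $U(v)$ be the union of the translates $gB$ that meet one of them. It is a finite set containing these walls, and $U(gv)=gU(v)$. Up to translation, only finitely many $v$ have $U(v)\neq\emptyset$. So some finite set $B'\subset V$ contains a translate of every $U(v)$.

\textbf{Step 1}. We pass to a finite cover.

Put $x*r=xr$ if $(x,r)$ is an edge whose wall meets $B'$, and $x*r=x$ otherwise. By \eqref{eq: squares}, this is an action of $W$. It moves only finitely many points, so it factors through a finite quotient $w\mapsto\bar w\in\overline W$.

Let $V'=V\times\overline W$, with $G$ acting on the first coordinate. Put $(x,k)r=(xr,k\bar r)$ if $xr\neq x$, and $(x,k)r=(x,k)$ otherwise. By \eqref{eq: squares} again, $W$ acts on $V'$. Paths in $V$ lift uniquely once an initial point is chosen. Each wall of $V'$ is finite and projects onto a wall of $V$, and we pull back $\delta$, $\partial$ and $I$ to $V'$. We claim:
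\begin{equation}\label{eq: separation}
\text{If a path in $V'$ lying over some $U(v)$ joins $p$ to $gp$, then $g=1$.}
\end{equation}
After a translation, we may assume that the path lies over $B'$. Suppose that it starts at $(x,k)$ and spells $w$. Then $\bar w=1$, and so $gx=xw=x*w=x$. Hence $g=1$.

\textbf{Step 2}. We construct the new wall system.

A \textit{cell} is a component of the preimage in $V'$ of a translate of $B$. Two walls of $V'$ are \textit{adjacent} if some cell meets both. Walls sharing a point are adjacent, and adjacent walls have close projections.

For a wall $h$ of $V'$ and a set $v\subset I(h)$ of odd size, put $[v,h]=(v,C)$, where $C$ is the component of the preimage of $U(v)$ containing $h$. Let $V_1$ be the set of all these pairs, and put $\delta_1(v,C)=v$. We say that a wall $h$ is \textit{active} at $(v,C)$ if $v\subset I(h)$ and $h\subset C$. Suppose that $h$ is active at $(v,C)$ and that $h'$ is adjacent to $h$. Then the following hold.
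\begin{enumerate}
\item[(a)] The wall $h'$ meets $C$, because every cell meeting $h$ lies over $U(v)$. Hence $h'$ is active at $(v,C)$ if and only if $v\subset I(h')$.
\item[(b)] If $gh$ meets $C$, then $g=1$. This follows from \eqref{eq: separation}.
\item[(c)] We have $\partial h'\subset I(h)$ and $\partial h\subset I(h')$.
\end{enumerate}
The action $g[v,h]=[gv,gh]$ of $G$ on $V_1$ has finitely many orbits, and it is free by (b).

Let $R_1$ be the set of $G$-orbits $\bar h$ of walls of $V'$. Join two distinct orbits if they have adjacent representatives, and let $W_1$ be the resulting right-angled Coxeter group. By (b), at most one wall from each orbit is active at a given point. So we may define $[v,h]\cdot\bar h=[v+\partial h,h]$, and let $\bar h$ fix the points at which none of its representatives is active. This is a $G$-equivariant involution of $V_1$.

Let $h'$ be adjacent to $h$. By (a) and (b), no translate of $h'$ other than $h'$ itself is active at $[v,h]$. Using (a) and (c), we obtain
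\begin{equation}\label{eq: new action}
[v,h]\cdot\bar h'=\begin{cases}[v+\partial h',h]&\text{if }v\subset I(h'),\\ [v,h]&\text{otherwise.}\end{cases}
\end{equation}
By (c), the condition $v\subset I(h')$ is unchanged when $\partial h$ is added to $v$. Therefore $\bar h\bar h'$ and $\bar h'\bar h$ agree at $[v,h]$. By equivariance and symmetry they agree at every point moved by $\bar h$ or $\bar h'$, and hence everywhere. So $W_1$ acts on $V_1$.

By \eqref{eq: new action}, the wall of the edge $([v,h],\bar h)$ consists of points of the form $[v',h]$. It is therefore finite, and $\bar h$ changes $\delta_1$ by $\partial h$ at each of its points. Thus we have a wall system, for any choice of base point.

\textbf{Step 3}. We define $\rho$.

For $p\in V'$, put $\iota(p)=[\delta(p),h]$, where $h$ is any wall containing $p$. This does not depend on $h$, and $\iota$ is $G$-equivariant. If $(p,r)$ is an edge with wall $h$, put $c(p,r)=\bar h$; then $\iota(p)\bar h=\iota(pr)$. Otherwise put $c(p,r)=1$. By \eqref{eq: squares}, and since walls sharing a point are adjacent, $c$ extends to a $G$-invariant cocycle $V'\times W\to W_1$.

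Let $o'=(o,1)$, take $\iota(o')$ as the new base point, and put
\[\Pi'=\{w\in\Pi:\bar w=1\},\qquad \rho(w)=c(o',w).\]
Each $w\in\Pi'$ is spelled by a path from $o'$ to $\pi(w)o'$. Its image under $\iota$ is a path spelling $\rho(w)$. Hence $\rho$ is a homomorphism into $\Pi_1$, and $\pi_1\rho=\pi|_{\Pi'}$.

Finally, fix $w\in\Pi$ and put $p=o'w$. Let $E$ be the cell over $\pi(w)B$ containing $p$. If $l\in L$ and $wlw^{-1}\in\Pi'$, then $\bar l=1$, so $l$ is spelled by a closed path at $p$ inside $E$. Thus $\rho(wlw^{-1})=c(o',w)c(p,l)c(o',w)^{-1}$. The element $c(p,l)$ lies in the group generated by the $\bar h$ with $h$ meeting $E$. These involutions commute, so that group is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bounded orbits}]
Let $s_1,\ldots,s_n$ be a basis of $F$; we use the same letters for their images in $G$. Let $W$ be the free product of the groups of order two generated by $a_1,b_1,\ldots,a_n,b_n$, and let $V=G\times\{0,\ldots,n\}$ with $o=(1,0)$. For all $g\in G$, let $a_i$ exchange $(g,0)$ with $(g,i)$, and let $b_i$ exchange $(g,i)$ with $(gs_i,0)$. They fix the remaining points. Put $\delta(g,0)=\{g\}$ and $\delta(g,i)=\{gc_i\}$, where $c_i\in G\setminus\{1,s_i\}$. This is a wall system, and $\rho_0(s_i)=a_ib_i$ defines a lift $\rho_0:F\to\Pi_0$ of the quotient map.

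Write $N$ as an increasing union of finitely generated subgroups $N_1,N_2,\ldots$, and put $F_0=F$. Suppose that we have a finite index subgroup $F_{k-1}\leq F$, a wall system, and a lift $\rho_{k-1}:F_{k-1}\to\Pi_{k-1}$ of the quotient map. Write $F=\bigcup_iF_{k-1}g_i$ as a finite union. Apply Lemma \ref{lem: induction step} to the group $L$ generated by the groups $\rho_{k-1}(g_iN_kg_i^{-1}\cap F_{k-1})$. Put $F_k=\rho_{k-1}^{-1}(\Pi')$ and $\rho_k=\rho\rho_{k-1}$. Then $\rho_k(gN_kg^{-1}\cap F_k)$ is finite for every $g\in F$, and $\ker\rho_{k-1}\leq\ker\rho_k\leq N$.

Let $M_k$ be the intersection of the finitely many conjugates of $\ker\rho_k$ in $F$. Then $M_1\leq M_2\leq\cdots\leq N$, and $N_k$ has finite image in $F/M_k$. The group $F/M_k$ is residually finite because right-angled Coxeter groups are. Enumerate $F\setminus N$, and let $\Omega_j$ be a finite quotient of $F/M_j$ in which the first $j$ elements survive.
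\end{proof}

We turn to the second stage. The splitting in Step 1 below is an argument of Lov\'asz \cite{Lovasz}. The use of long tapes in Step 3 is a variant of the approximation of lamplighter groups by de Bruijn graphs \cite{GLN}.

\begin{proof}[Proof of Theorem \ref{thm: Rips}]
Every countable group embeds into a finitely generated simple group \cite{Hall}. Applying this to the product of $Q$ with a free group of rank two, we may assume that $Q\leq G=F/N$ with $G$ simple and non-amenable. Let $\Sigma$ consist of a basis of $F$ and its inverses. Let $\Omega=\Omega_j$ be given by Proposition \ref{prop: bounded orbits}, with the metric $d$ of its Schreier graph. We mostly suppress $j$, and \textit{bounded} means bounded independently of $j$.

\textbf{Step 1}. We cut involutions into sparse pieces.

Put $\kappa=2|\Sigma|$ and $c=2\kappa^2$. For an involution $\mu$ of $\Omega$, let
\[\Psi(\mu)=\max_e\sum_{e'\neq e}\kappa^{-d(e,e')},\]
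where $e,e'$ range over the $2$-cycles of $\mu$, viewed as subsets of $\Omega$, and $\Psi(\mathrm{id})=0$. At most $2|\Sigma|^k$ points lie at distance $k$ from $e$, so $\Psi(\mu)\leq2$. Moreover, $\Psi(s\mu s^{-1})\leq\kappa^2\Psi(\mu)$ for $s\in\Sigma$.

Divide the $2$-cycles of $\mu$ into $c$ classes so that the sum of $\kappa^{-d(e,e')}$ over pairs in a common class is minimal. Then each $e$ receives at most a fraction $1/c$ of its sum from its own class, since otherwise we could move it to a better one. We may thus fix a decomposition
\[\mu=\mu^{(1)}\cdots\mu^{(c)},\qquad\Psi(\mu^{(i)})\leq\Psi(\mu)/c,\]
into involutions with disjoint supports.

Enumerate $N=\{r_1,r_2,\ldots\}$. On $\Omega$, the element $r_m$ is a product of two involutions that preserve each of its cycles. Split each of them $m$ times in succession, obtaining $2c^m$ involutions. List the results for $m=1,2,\ldots$ as $\mu_1,\mu_2,\ldots$. Then:
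\begin{itemize}
\item each $r\in N$ acts as a product of some $\mu_i$, with indices independent of $j$;
\item $\mu_i$ preserves every orbit of a cyclic subgroup of $N$ depending only on $i$;
\item $\Psi(\mu_i)\leq\varepsilon_i$, where $\varepsilon_i\leq 2$ is independent of $j$ and $\varepsilon_i\to0$.
\end{itemize}

\textbf{Step 2}. We organize the pieces by a finite automaton.

Let $A_0=\Sigma\times\{1,\ldots,c\}$ and $A=A_0\sqcup\{\mathsf{next},\mathsf{load},\mathsf{reset}\}$. The states are the integers $0,\ldots,2^j$ and the involutions of $\Omega$. The transitions are
\begin{gather*}
k\cdot\mathsf{next}=k+1\quad(k<2^j),\qquad 2^i\cdot\mathsf{load}=\mu_i\quad(1\leq i\leq j),\\
\mu\cdot(s,i)=(s\mu s^{-1})^{(i)},
\end{gather*}
and all other transitions lead to $0$. Let $\cM$ be the set of states reachable from $0$. The \textit{label} $\lambda(x)$ of a state is $x$ if $x$ is an involution, and the identity if $x$ is an integer. For all $x\in\cM$, we have
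\begin{align}
s\lambda(x)s^{-1}&=\textstyle\prod_{i=1}^c\lambda(x\cdot(s,i))&&(s\in\Sigma),\label{eq: conjugation}\\
\mu_i&=\lambda(x\cdot\mathsf{reset}\ \mathsf{next}^{2^i}\,\mathsf{load})&&(i\leq j).\label{eq: constants}
\end{align}

\textbf{Claim}: For each $m$, the orbits of the group generated by the labels $\lambda(x\cdot w)$ with $|w|\leq m$ have bounded size, uniformly in $x\in\cM$.

Call an involution \textit{$k$-shallow} if it equals $\mu_i\cdot w$ for some $i\leq k$ and some word $w$ over $A_0$ with $|w|\leq k$. All $k$-shallow involutions preserve every orbit of a finitely generated subgroup $N^{(k)}\leq N$ that is independent of $j$. These orbits have bounded size, and hence bounded diameter. Let $D$ bound the diameters for $N^{(m)}$. Since $\Psi(\mu_i\cdot w)\leq2^{-|w|}\varepsilon_i$, we can choose $k\geq m$ such that every involution in $\cM$ that is not $k$-shallow has its $2$-cycles at mutual distance greater than $2(m+D)$.

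If the run from $x$ along $w$ visits $0$, then $\lambda(x\cdot w)$ is trivial or $m$-shallow. Every other non-trivial label has the form $\nu\cdot w'$, where $w'$ is a word over $A_0$ with $|w'|\leq m$ and $\nu$ is a \textit{seed}. Here the seed is $x$ itself if $x$ is an involution, and the seeds are the $\mu_i$ with $x\leq2^i\leq x+m$ if $x$ is an integer. If all seeds are $k$-shallow, then all non-trivial labels are $(k+m)$-shallow and we are done.

Otherwise some seed $\nu$ is not $k$-shallow. It is the only seed, because $2^{i-1}>m$ for $i>k$. For each $2$-cycle $e$ of $\nu$, let $B_e$ be the union of the $N^{(m)}$-orbits that meet the $m$-neighborhood of $e$. The sets $B_e$ are pairwise disjoint and of bounded size. Each $2$-cycle of $\nu\cdot w'$ lies in one of them. So every label preserves each $B_e$ and each remaining $N^{(m)}$-orbit. This proves the claim.

\textbf{Step 3}. We simulate the automaton by an amenable group.

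Reading a uniformly random letter defines an irreducible Markov chain on $\cM$. Its stationary vector is positive and rational, so there are positive integers $n_x$ with
\[\sum_{(x,a):\,x\cdot a=z}n_x=|A|\,n_z\qquad(z\in\cM).\]
Let $\widetilde\cM$ be a set with $n_x$ elements over each $x\in\cM$, and denote the projection by $y\mapsto\underline y$. By the displayed identity, there is a permutation $\beta$ of $\widetilde\cM\times A$ such that $\beta(y,a)=(y',b)$ implies $\underline{y'}=\underline y\cdot a$.

Let $\Theta_j=\Omega\times\widetilde\cM\times A^j\times\{1,2,3,4\}$, with $F$ acting on the first coordinate. We use three kinds of permutations of $\Theta_j$.
\begin{itemize}
\item The \textit{shift} $t$ sends $(\omega,y,a_1,\ldots,a_j,q)$ to $(\omega,y',a_2,\ldots,a_j,b,q)$, where $(y',b)=\beta(y,a_1)$.
\item A \textit{gate} is a permutation of $A\times\{1,2,3,4\}$, applied to $(a_1,q)$.
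\item For a map $f$ from $\cM$ to the involutions of $\Omega$, the involution $\ell[f]$ applies $f(\underline y)$ to $\omega$ if $q\in\{1,2\}$, and does nothing otherwise.
\end{itemize}
From now on we regard sequences of these as elements of a non-principal ultraproduct $\mathcal U$ of the groups $\Sym(\Theta_j)$. Let $H_0$ be generated by $t$, the gates and $\ell[\lambda]$. Let $H_1$ be generated by the conjugates of the gates and of $\ell[\lambda]$ under powers of $t$. Then $H_1$ is normal in $H_0$ with cyclic quotient.

We show that $H_1$ is locally finite. Let $0\leq k\leq m<j$. For a gate $g$, the element $t^{-k}gt^k$ applies $g$ to $(a_{k+1},q)$. The element $t^{-k}\ell[\lambda]t^k$ changes only $\omega$, to which it applies $\lambda(\underline y\cdot a_1\cdots a_k)$ or the identity. By the claim, for fixed $m$ these elements generate a group with orbits of size at most some constant $b_m$. A finitely generated subgroup of a Cartesian power of $\Sym(b_m)$ is finite. Every finite subset of $H_1$ is conjugate into one of these groups. So $H_1$ is locally finite and $H_0$ is amenable.

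\textbf{Step 4}. We show that if $\ell[f]\in H_1$ and $a\in A$, then $\ell[f_a]\in H_1$, where $f_a(x)=f(x\cdot a)$.

The element $u=t^{-1}\ell[f]t$ applies $f(\underline y\cdot a_1)$ when $q\in\{1,2\}$. Let $g$ be the gate exchanging $(a,2)$ and $(a,3)$. Then $ugug$ applies $f(\underline y\cdot a)$ when $(a_1,q)\in\{a\}\times\{2,3\}$, and does nothing otherwise. Conjugating by a gate, we can replace this condition by $(a_1,q)\in\{a'\}\times\{1,2\}$ for any $a'\in A$. The product over all $a'$ is $\ell[f_a]$.

By \eqref{eq: conjugation}, it follows that $s\ell[\lambda]s^{-1}\in H_1$ for $s\in\Sigma$. Since $F$ commutes with $t$ and the gates, it normalizes $H_1$. By \eqref{eq: constants}, the group $H_1$ contains $\ell[\mu_i]$, where $\mu_i$ is viewed as a constant map. Multiply this element by its conjugate under a gate exchanging $\{1,2\}$ with $\{3,4\}$. The result applies $\mu_i$ to $\omega$ at every point. Hence $H_1$ contains the image of $N$.

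\textbf{Step 5}. We define $H$ and $\Gamma$.

The group $(\mathcal U\times\mathcal U)\rtimes\langle\tau\rangle$, where the involution $\tau$ exchanges the factors, is again an ultraproduct of finite groups. Let $H$ be its subgroup generated by the involutions $\tau$, $(t,t^{-1})\tau$, $(\ell[\lambda],1)$ and $(g,1)$, where $g$ ranges over the gates that are transpositions. Then $H_1\times H_1\leq H\leq (H_0\times H_0)\rtimes\langle\tau\rangle$, so $H$ is amenable.

Let $\phi$ be the diagonal homomorphism from $F$ to $\mathcal U\times\mathcal U$. By Step 4, $\phi(F)$ normalizes $H$ and $\phi(N)\leq H$. By Proposition \ref{prop: bounded orbits}(1), we have $\ker\phi\leq N$. So $\phi^{-1}(H)/N$ is a quotient of a subgroup of $H$, and is therefore an amenable normal subgroup of $G$. It must be trivial. Hence $\phi(F)H/H\cong G$, and we let $\Gamma$ be the preimage of $Q$ in $\phi(F)H$.
\end{proof}

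\section{Simple amenable groups associated with LEF groups}\label{section: construction}

In this section and the next, $\Gamma$ is a countable LEF group and $H$ is an amenable normal subgroup generated by finitely many involutions. We construct a group $S$ of homeomorphisms of a Cantor set and prove the following.

\begin{thm}\label{thm: simple amenable}
The group $S$ in Definition \ref{def: S} is the topological full group of a minimal expansive action. It is infinite, finitely generated, simple and amenable.
\end{thm}

We begin with the finite groups that serve as alphabets. Let $\Lambda$ be the free group on $a,b,t,u,v$. Fix a surjection $\epsilon:\Lambda\to\Alt(5)$ that kills $t,u,v$. The sparse encoding of countably many elements in one generator, used in the next proof, goes back to \cite{NN}.

\begin{lem}\label{lem: alphabets}
There are maps $\sigma_j:\Gamma\to\Gamma_j$ as in \S\ref{subsection: LEF}, finite groups $P_j\geq\Alt(5)$ of strictly increasing order, surjections $\Lambda\to P_j$, $p\mapsto p_j$, and actions of $\Gamma_j$ on $P_j$ by automorphisms, with the following properties.
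\begin{enumerate}
\item[(P1)] For $p\in\Lambda$, either $p_j=1$ for all large $j$ or $p_j\neq1$ for all large $j$. The quotient $P$ of $\Lambda$ by the elements of the first kind is perfect and amenable.
\item[(P2)] The map $\epsilon$ factors through each $P_j$. We have $a_j=\epsilon(a)$ and $b_j=\epsilon(b)$, and $t_j,u_j,v_j\notin\Alt(5)$. The group $\Gamma_j$ fixes $a_j,b_j,t_j,u_j$ and acts freely on the orbit of $v_j$.
\item[(P3)] For each $\gamma\in\Gamma$, there is $v^\gamma\in\ker\epsilon$ with $(v^\gamma)_j=\sigma_j(\gamma)\cdot v_j$ for all large $j$.
\item[(P4)] If $p_j\in\Gamma_j\cdot v_j$ for infinitely many $j$, then $p=v^\gamma$ in $P$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gamma=\{\gamma_1,\gamma_2,\ldots\}$, with repetitions allowed. We may assume that $\Gamma_j$ is generated by $\sigma_j(\gamma_1),\ldots,\sigma_j(\gamma_j)$. Let $E_j$ be the vector space over $\mathbb F_2$ with basis $e(x,i)$, where $x\in\Gamma_j$ and $i\in\Z/2^{j+1}\Z$. Define linear automorphisms $T$ and $U$ by
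\[Te(x,i)=e(x,i+1),\qquad Ue(x,2^n)=e(x,2^n)+e(x\sigma_j(\gamma_n),2^n+1)\]
for $1\leq n\leq j$, where $U$ fixes the other basis vectors. Note that $U^2=1$. Put $e_0=e(1,0)$ and $B_j=E_j\rtimes\langle T,U\rangle$. Left multiplication on the index $x$ commutes with $T$ and $U$. So $\Gamma_j$ acts on $B_j$, and diagonally on $B_j^5\rtimes\Alt(5)$.

For $z\in B_j$, let $z_{ik}\in B_j^5$ have $z$ in place $i$, $z^{-1}$ in place $k$, and $1$ elsewhere. These elements are conjugate under $\Alt(5)$. Let $P_j$ be generated by $\Alt(5)$ and
\[t_j=T_{12},\qquad u_j=U_{12},\qquad v_j=(e_0)_{12}.\]
The commutator of $z_{12}$ and $z'_{13}$ is the commutator of $z$ and $z'$ in the first place. Also, $(zz')_{12}$ differs from $z_{12}z'_{12}$ by such a commutator in the second place. By induction, for every word $w$ in $T,U,e_0$ there is $p\in\Lambda$ with $p_j=w_{12}$ for all $j$. For $n\leq j$, we have
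\[\sigma_j(\gamma_n)\cdot e_0=T^{-2^n-1}(U-1)T^{2^n}e_0,\]
which is the value in $B_j$ of a word independent of $j$. Thus $P_j$ is $\Gamma_j$-invariant, and (P2) and (P3) hold. We pass to a subsequence along which the dichotomy in (P1) holds and the orders increase, and renumber at the end of the proof.

The identity $z_{12}z_{23}=z_{13}$ shows that $t,u,v$ vanish in the abelianization of $P$, so $P$ is perfect. Next, $P$ embeds into $B^5\rtimes\Alt(5)$, where $B\leq\prod B_j/\bigoplus B_j$ is generated by $T,U,e_0$. The group $B$ is an extension of an abelian group by $\langle T,U\rangle$.

Fix $m$. The operators $T^k(U-1)T^{-k}$ with $0\leq k\leq m$ raise the second index by one. They vanish on $e(x,i)$ unless $i$ lies in one of the intervals $[2^n,2^n+m]$. For large $j$, runs of consecutive residues in the union of these intervals have length at most a constant $C$. So any product of $C+1$ of these operators is zero, and the elements $T^kUT^{-k}$ with $0\leq k\leq m$ generate a nilpotent subgroup of $B$. Hence $\langle T,U\rangle$ is locally nilpotent-by-cyclic, and $P$ is amenable.

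For (P4), the first coordinate of $p_j$ is the value of a fixed word in $T,U,e_0$, say of length $m$. Its component in $E_j$ is a sum of images of $e_0$ under words in $T,U$ of length at most $m$. For large $j$, it therefore involves only vectors $e(x,i)$ in which $x$ is a product of at most $m$ elements $\sigma_j(\gamma_n)$ with $n\leq m$. These $x$ lie in the $\sigma_j$-image of a fixed finite subset of $\Gamma$. So there is $\gamma$ with $p_j=\sigma_j(\gamma)\cdot v_j$ for infinitely many $j$. Now apply (P1) and (P3).
\end{proof}

Let $X=\prod_{j\geq1}P_j$, whose points we write as infinite words, and let $\xi=111\cdots$. For a finite word $w$, let $[w]$ be its cylinder, and put $X_m=[1^m]$. Let $O_m$ be the finite set of points whose letters after the $m$-th are all $1$, and put $O=\bigcup_mO_m$. Let $\Fin_m=\Sym(P_1\times\cdots\times P_m)$ act on the first $m$ letters, and put $\Fin=\bigcup_m\Fin_m$.

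According to the residue of $j$ modulo $5$, let $D_j\subset P_j$ be
\[\{a_j\},\quad\{b_j\},\quad\{t_j\},\quad\{u_j\}\quad\text{or}\quad\Gamma_j\cdot v_j.\]
Let $Y_j$ be the union of the cylinders $[1^{j-1}d]$ with $d\in D_j$. Fix distinct $c_1,\ldots,c_5\in\Alt(5)\setminus\{1,\epsilon(a),\epsilon(b)\}$. By (P2), the set $D_j$ is $\Gamma_j$-invariant, and the letters $1,c_1,\ldots,c_5$ are fixed by $\Gamma_j$ and lie outside $D_j$.

For $p\in\Lambda$, define a homeomorphism $\tilde p$ of $X$ by
\begin{align*}
\tilde p(1^{j-1}\,d\,x_{j+1}x_{j+2}\cdots)&=1^{j-1}\,d\,(p_{j+1}x_{j+1})\,x_{j+2}\cdots\qquad(d\in D_j),\\
\tilde p(1^{j-1}\,c_i\,1\,x_{j+2}\cdots)&=1^{j-1}\,c_{\epsilon(p)(i)}\,1\,x_{j+2}\cdots
\end{align*}
for all $j\geq1$, fixing all other points. This is an action of $\Lambda$ that preserves each $X_m$. The first rule is that of a spinal group \cite{BGS}; compare also \cite{KS}. The second rule will give expansivity.

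For $\gamma\in\Gamma$, put $\Phi_\gamma(x)=(\sigma_j(\gamma)\cdot x_j)_j$. Then $\Phi_\gamma$ normalizes $\Fin$, and $\Phi_\gamma\Phi_{\gamma'}\in\Fin\Phi_{\gamma\gamma'}$.

\begin{definition}\label{def: S}
Let $K=\{f\Phi_h:f\in\Fin,\ h\in H\}$. Let $S$ be the topological full group of the group generated by $K$ and the maps $\tilde p$, and let $\cG$ be its groupoid of germs. A germ is \textit{regular} if it is a germ of $K$.
\end{definition}

Call an element of $\cG_x$ \textit{degenerate} if $x$ lies in the closure of the interior of the fixed point set of a representative.

\begin{lem}\label{lem: germs}
\begin{enumerate}
\item Each $g\in S$ has finitely many non-regular germs, all at points of $O$.
\item Each $\Phi_\gamma$ normalizes $S$, and $\Phi_\gamma\in S$ if and only if $\gamma\in H$.
\item If $x\notin O$, then $\cG_x$ embeds into $H$, and only its identity is degenerate.
\item The germs of the maps $\tilde p$ form a normal subgroup of $\cG_\xi$ isomorphic to $P$, and they are exactly its degenerate elements. Every element of $\cG_\xi$ is the germ of some $\Phi_h\tilde p$ with $h\in H$.
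\end{enumerate}
\end{lem}

\begin{proof}
Away from $\xi$, each $\tilde p$ agrees locally with elements of $\Fin$. Moreover, $O$ is the $S$-orbit of $\xi$. This gives (1), by compactness.

By (P2) and (P3), the map $\Phi_\gamma\tilde p\Phi_\gamma^{-1}$ agrees near $\xi$ with $\tilde q$, where $q$ is obtained from $p$ by substituting $v^\gamma$ for $v$. Elsewhere it is locally in $\Fin$. As $\Phi_\gamma$ also normalizes $K$, it normalizes $S$. If $\gamma\neq\gamma'$, then $\Phi_\gamma$ and $\Phi_{\gamma'}$ act differently on all but finitely many coordinates, by (P2). So $\Phi_\gamma$ cannot agree with an element of $\Fin\Phi_{\gamma'}$ on a non-empty open set. Together with (1), this proves (2).

It also shows that the germ of $f\Phi_h$ determines $h$, and that $f\Phi_h$ fixes no non-empty open set pointwise unless $h=1$. An element of $\Fin$ has trivial germ at each of its fixed points. This proves (3), and shows that the regular elements of $\cG_\xi$ are the germs of the $\Phi_h$.

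Write an element of $\cG_\xi$ as a product of germs of generators, and break the product at each visit to $\xi$. We see that $\cG_\xi$ is generated by the germs of the $\Phi_h$ and the $\tilde p$. The germ of $\tilde p$ is trivial exactly when $p=1$ in $P$. It is degenerate, since $\tilde p$ fixes each $[1^jc_1c_1]$ pointwise. If $h\neq 1$, then $\Phi_h\tilde p$ is locally in $\Fin\Phi_h$ away from $\xi$, so its germ is not degenerate. This proves (4).
\end{proof}

\begin{lem}\label{lem: moves}
Let $0\leq m<n$. Any two words of length $n$ beginning with $1^m$ are joined by a sequence of moves of the following kinds:
\begin{enumerate}
\item[(i)] change the letter in position $m+1$;
\item[(ii)] change the letter in position $j+1$ of a word beginning with $1^{j-1}d$, where $d\in D_j$ and $m<j<n$.
\end{enumerate}
\end{lem}

\begin{proof}
This is clear for $n=m+1$. For larger $n$, use induction to change the first $n-1$ letters to $1^{n-2}d$, change the last letter by (ii), and use induction again.
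\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: simple amenable}]
Let $S_0$ be generated by $\Fin_1$ and the maps $\tilde p$. By Lemma \ref{lem: moves} with $m=0$, every map $wx\mapsto w'x$ with $|w|=|w'|$ is the restriction to $[w]$ of an element of $S_0$. Adjoin to $S_0$ the maps $\Phi_h$ for $h$ in a finite generating set of $H$. We obtain a finitely generated group that acts minimally and has groupoid of germs $\cG$.

\textbf{Claim 1}: The action of $S_0$ is expansive.

Suppose that $x,y\in X$ first differ in position $n\geq2$. Change their common prefix to $1^{n-2}d$ with $d\in D_{n-1}$, and apply some $\tilde p$ to arrange that $x_n=1\neq y_n$. Now change the prefix to $1^{n-2}c_1$, and apply some $\tilde p$ with $\epsilon(p)(1)=2$. The resulting points differ in position $n-1$. By induction, translates of the partition by first letters separate $x$ from $y$.

\textbf{Claim 2}: $S=\mathsf A$, where $\mathsf A=\mathsf A(\cG)$.

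As $|P_{m+1}|$ is even, every element of $\Fin_m$ is an even permutation in $\Fin_{m+1}$. So $\Fin\leq\mathsf A$.

For a word $w$ of length $m$ and $h\in H$, let $g_{w,h}$ act on $[w]$ by applying $\sigma_j(h)$ to the $j$-th letter for all $j>m$, and trivially elsewhere. By compactness, these elements and $\Fin$ generate $[[K]]$. The image of $g_{w,h}$ in $S/\mathsf A$ depends only on $m$ and $h$, and it defines a homomorphism $\psi_m:H\to S/\mathsf A$. Splitting $[w]$ into cylinders of length $m+1$ gives $\psi_m(h)=\psi_{m+1}(h)^{|P_{m+1}|}$. This is trivial when $h$ is an involution. So $\psi_m$ is trivial and $[[K]]\leq\mathsf A$.

Modulo $\Fin$, each $\tilde p$ is supported in $X_1$, and an element of $\Fin$ moves $X_1$ off itself. Hence the images of the $\tilde p$ in $S/\mathsf A$ commute. If $p=1$ in $P$, then $\tilde p\in\Fin$. Since $P$ is perfect, every $\tilde p$ lies in $\mathsf A$.

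Finally, suppose that $g\in S$ has a non-regular germ at $x=f\xi$, where $f\in\Fin$. By Lemma \ref{lem: germs}(4), there is $p$ such that $gf\tilde p^{-1}f^{-1}$ is regular at $x$. This element has fewer non-regular germs than $g$. By induction, $g\in\mathsf A$.

By Theorem \ref{thm: Nek}, the group $S$ is simple and finitely generated. It is infinite because it contains $\Fin$.

\textbf{Claim 3}: $S$ is amenable.

We check the conditions of Theorem \ref{thm: JNS}. Let $K_m$ be generated by the actions of the $\Phi_h$ on $\prod_{j>m}P_j$. It is an extension of a locally finite group by $H$. The group $[[K]]$ is the increasing union of the permutational wreath products $K_m\wr\Fin_m$, so (1) holds. Conditions (2) and (4) follow from Lemma \ref{lem: germs} and (P1).

For (3), consider the infinitely many $m$ with $|D_m|=1$. A given element of $K$ preserves $O_m$ for large $m$. The only point that $\tilde p$ can move out of $O_m$ is $1^{m-1}d11\cdots$, where $d\in D_m$. Each $g\in S$ is pieced together from finitely many products of such maps. So the number of points that $g$ moves out of $O_m$ is bounded along these $m$, and the Schreier graph on $O$ is recurrent.
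\end{proof}

\section{Rigidity of the groupoid of germs}\label{section: rigidity}

The elements of $\mathcal N(S)$ are the homeomorphisms that induce automorphisms of $\cG$. We now show that there are only the visible ones.

\begin{thm}\label{thm: rigidity}
Every element of $\mathcal N(S)$ lies in $S\Phi_\gamma$ for some $\gamma\in\Gamma$. Consequently, $\Out(S)\cong\Gamma/H$.
\end{thm}

Step 1 below untwists a cocycle by using that a graph has one end, an idea familiar from continuous cocycle superrigidity for shifts \cite{CJ}. Step 5 is the argument of \cite[Lemma 2.11]{BT}. Adjoining unwanted automorphisms to the groupoid, as we did with $H$, is also a device used in \cite{BT}.

\begin{proof}
Let $\Phi\in\mathcal N(S)$. We are free to multiply $\Phi$ on either side by elements of $S$. By Lemma \ref{lem: germs}, $O$ is the set of points with a non-trivial degenerate germ, so $\Phi(O)=O$.

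\textbf{Step 1}. We arrange that $\Phi\xi=\xi$ and that, for some $m$,
\begin{equation}\label{eq: regular}
\Phi f\Phi^{-1}\in[[K]]\quad\text{for all $f\in\Fin$ supported in $X_m$.}
\end{equation}

Consider the Schreier graph of $S_0$ on $O$, for the generating set consisting of $\Fin_1$ and $\tilde a^{\pm1},\tilde b^{\pm1},\tilde t^{\pm1},\tilde u^{\pm1},\tilde v^{\pm1}$. By Lemma \ref{lem: germs}(1), there is $k\geq 1$ with the following property. For every generator $s$ and every $x\in O\setminus O_k$, the germ of $s$ at $x$ is a germ of $\Fin$ whose conjugate by $\Phi$ is regular.

We show that $O\setminus O_{k+1}$ lies in a single component of $O\setminus O_k$. Let $j>k$. The set $O_{j+1}\setminus O_j$ is the union, over $z\in P_{j+1}\setminus\{1\}$, of the sets $\{wz11\cdots:|w|=j\}$. Each of them is connected, by Lemma \ref{lem: moves}. For a fixed $d\in D_j$, the $\Lambda$-orbit
\[C_j=\{1^{j-1}d\,z11\cdots:z\in P_{j+1}\}\]
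is connected, avoids $O_k$, and meets all these sets. So $C_j\cup(O_{j+1}\setminus O_j)$ is connected. It meets $C_{j+1}$, and the assertion follows.

There is only one germ of $\Fin$ between two given points of $O$. Hence $\Phi$ conjugates every germ of $\Fin$ between points of $O\setminus O_{k+1}$ to a regular germ. At points outside $O$ all germs are regular anyway. Put $m=k+2$ and choose a word $w$ of length $m$ whose last letter is not $1$. Then $\Phi f\Phi^{-1}\in[[K]]$ for all $f\in\Fin$ supported in $[w]$. Multiply $\Phi$ on the right by an element of $\Fin$ that takes $X_m$ onto $[w]$. Then multiply on the left by an element of $\Fin$ so that $\xi$ is fixed.

\textbf{Step 2}. We determine $\Phi$ along the $\Lambda$-orbits near $\xi$.

By Lemma \ref{lem: germs}(4), conjugation by $\Phi$ induces an automorphism of $P$. Lift it to an endomorphism $\theta$ of $\Lambda$. After increasing $m$, we have $\Phi\tilde p=\widetilde{\theta(p)}\Phi$ on $X_m$ for the five generators $p$, and hence for all $p\in\Lambda$.

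Since $\theta(\Lambda)$ maps onto $P$, it maps onto $P_j$ for large $j$. So after increasing $m$ again, $\Phi$ maps each $\Lambda$-orbit in $X_m$ onto a $\Lambda$-orbit. The orbits in $Y_j$ have $|P_{j+1}|$ points, and all other orbits have at most five. As the orders $|P_j|$ are distinct, we get
\begin{equation}\label{eq: levels}
\Phi(Y_j)\subset Y_j\qquad(j>m).
\end{equation}
Let $p^{(j)}\in\Fin_j$ multiply the $j$-th letter on the left by $p_j$. Then $\tilde p=p^{(j+1)}$ on $Y_j$, and so
\begin{equation}\label{eq: intertwining}
\Phi\,p^{(j+1)}=\theta(p)^{(j+1)}\,\Phi
\end{equation}
holds on $Y_j$ for all $j>m$ and $p\in\Lambda$.

\textbf{Step 3}. We show that, after increasing $m$, the identity \eqref{eq: intertwining} holds on all of $X_m$ for all large $j$.

Only finitely many $f\in\Fin_{m+1}$ are supported in $X_m$. By \eqref{eq: regular}, there is $n>m$ such that, for each of them and each word $w$ of length $n$, the map $\Phi f\Phi^{-1}$ agrees on $\Phi([w])$ with a single element of $K$.

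Let $j\geq n$, and let $w,w'$ be words of length $j$ beginning with $1^m$. We claim that there is $g\in K$ with
\begin{equation}\label{eq: transport}
\Phi(w'x)=g\,\Phi(wx)\quad\text{for all tails }x.
\end{equation}
By Lemma \ref{lem: moves}, it suffices to treat one move. For a move of kind (i), the claim follows from the choice of $n$. For a move of kind (ii), it follows from Step 2, with $g\in\Fin_j$.

Take $w'=1^{j-1}d$ with $d\in D_j$. Since \eqref{eq: intertwining} holds on $[w']$, equation \eqref{eq: transport} gives
\begin{equation}\label{eq: twisted}
\Phi\,p^{(j+1)}=g^{-1}\theta(p)^{(j+1)}g\,\Phi\quad\text{on }[w].
\end{equation}
The element $g^{-1}\theta(p)^{(j+1)}g$ lies in $\Fin$, which is normal in $K$. Every $f\in\Fin$ supported in $X_n$ is locally a product of maps $p^{(j+1)}$ with $j\geq n$. So $\Phi f\Phi^{-1}$ is locally in $\Fin$ for all such $f$.

Now replace $m$ by $n$ and repeat the argument. This time we can choose the new $n$ so that moves of kind (i) give elements of $\Fin_n$. Then the element $g$ in \eqref{eq: twisted} lies in $\Fin_j$, and so it commutes with $\theta(p)^{(j+1)}$. Hence \eqref{eq: intertwining} holds on $X_m$ for all $j\geq n$.

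\textbf{Step 4}. We show that $\Phi$ agrees with some $\Phi_\gamma$ near $\xi$.

Evaluate \eqref{eq: intertwining} at $\xi$. This shows that, for $j>n$, the rule $\theta_j(p_j)=\theta(p)_j$ defines an endomorphism of $P_j$. Every point of $O\cap X_n$ is obtained from $\xi$ by finitely many maps $p^{(j)}$ with $j>n$. By Step 3 and continuity,
\[\Phi(1^nx_{n+1}x_{n+2}\cdots)=1^n\,\theta_{n+1}(x_{n+1})\,\theta_{n+2}(x_{n+2})\cdots\]
on all of $X_n$. By \eqref{eq: levels}, it follows that $\theta_j(D_j)\subset D_j$ for $j>n$.

So each $p\in\{a,b,t,u\}$ satisfies $\theta(p)_j=p_j$ for infinitely many $j$, and hence for all large $j$ by (P1). Also, $\theta(v)_j\in\Gamma_j\cdot v_j$ for infinitely many $j$. By (P4), we have $\theta(v)=v^\gamma$ in $P$ for some $\gamma\in\Gamma$. Thus, for large $j$, the map $\theta_j$ agrees with the action of $\sigma_j(\gamma)$ on the generators of $P_j$, and therefore on $P_j$.

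\textbf{Step 5}. We conclude.

The map $\Phi'=\Phi_\gamma^{-1}\Phi$ normalizes $S$ and is the identity on a neighborhood $U$ of $\xi$. Given $x\in X$, choose $g\in S$ with $gx\in U$. Near $x$ we have $\Phi'g=g$, and so $\Phi'$ agrees there with the element $(\Phi'g^{-1}\Phi'^{-1})g$ of $S$. Since $S$ is a topological full group, $\Phi'\in S$.

Therefore $\gamma\mapsto S\Phi_\gamma$ is a homomorphism from $\Gamma$ onto $\mathcal N(S)/S$. Its kernel is $H$, by Lemma \ref{lem: germs}(2). The group $S$ is locally minimal because it contains $\Fin$, so $\Out(S)\cong\Gamma/H$ by Theorem \ref{thm: Rubin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $(\Gamma,H)$ by Theorem \ref{thm: Rips}. By Theorems \ref{thm: simple amenable} and \ref{thm: rigidity}, the group $S$ has the required properties.

The conclusions of Lemma \ref{lem: alphabets} survive passing to a subsequence. So every infinite set $J$ of indices gives such a group $S_J$. Suppose that $S_J\cong S_{J'}$. By Theorem \ref{thm: Rubin}, the isomorphism is induced by a homeomorphism. By Lemma \ref{lem: germs}, we may assume that this homeomorphism matches the two points $\xi$, and it then matches the groups of degenerate germs there. Comparing the sizes of nearby $\Lambda$-orbits, as in Step 2 above, shows that all but finitely many elements of $J$ lie in $J'$. An almost disjoint family of continuum many sets $J$ thus gives pairwise non-isomorphic groups.
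\end{proof}

\section{Questions}\label{section: questions}

Our construction does not answer the following two questions.

1. Is every finitely presented group the outer automorphism group of a finitely presented simple amenable group?

2. Which countable groups are outer automorphism groups of simple groups of intermediate growth?

\end{document}
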